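\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbf{M}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}

\begin{document}

\title{Foster--Lyapunov criteria for random-walk attachment trees and a parity law for condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random-walk attachment tree, each new vertex is joined to the endpoint of a simple random walk of length $L$ started at a uniform vertex. Saram\"aki and Kaski proposed this rule as a local explanation of preferential attachment. For $L=1$ it is known to produce vertices of linear degree instead, and the behavior for longer walks has remained open.

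We decide, for every law of $L$, whether vertices of linear degree appear: they do if and only if $L$ is almost surely odd and $\E\log L<\infty$. In that case, all but $o(n)$ of the $n$ vertices are leaves attached to them. For $L=1$, this last statement confirms a conjecture of Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi. If $L$ is even with positive probability, the maximal degree is $O(n^{\gamma})$ for some $\gamma<1$. Finally, if $L$ is an even constant $k$, the degree distribution is asymptotically within $O(k^{-1/4})$ of the Barab\'asi--Albert law. Long walks of fixed length therefore reproduce this law if their length is even, and never if it is odd.

The proofs rest on Foster--Lyapunov inequalities for urns with infinitely many colors.
\end{abstract}

\section{Introduction}

Preferential attachment, introduced by Barab\'asi \& Albert~\cite{BA}, is the standard explanation for power laws in growing networks. It requires each newcomer to know the degrees of all the vertices. Saram\"aki \& Kaski~\cite{SK} and Evans \& Saram\"aki~\cite{ES} proposed a local substitute: start from a uniform vertex, walk for $k$ steps, and attach to the vertex reached. Since the stationary law of the walk is proportional to the degree, one expects to recover preferential attachment, and these papers argue that short walks already suffice.

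Cannings \& Jordan~\cite{CJ} showed that this fails for $k=1$. Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou \& Lugosi~\cite{RFT} then proved that, for $k=1$, the tree has \emph{hubs}, that is, vertices whose degree is linear in the size of the tree. They call the model the $k$-step friend tree and ask which behaviors occur in the rest of this family. The difficulty is that the rate at which a vertex gains neighbors depends on the degrees of all the vertices within distance~$k$, so that no finite set of local statistics evolves autonomously.

\bigskip
Our approach comes from the work of Mailler \& Villemonais~\cite{MV} on P\'olya urns with infinitely many colors. They control such an urn by a Foster--Lyapunov inequality that compares the growth of a test function with the growth of the urn. Their theorem needs a fixed replacement rule and does not apply here. However, a Lyapunov inequality only needs \emph{bounds} on the replacement rule, and the reversibility of the walk gives bounds that hold in every tree. We apply this idea to the urn formed by the branches around one vertex, and then sum over the vertices.

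\bigskip
Our main contribution is a necessary and sufficient condition for the existence of hubs, for an arbitrary law of the length of the walk. In particular, the $k$-step friend tree has hubs if and only if $k$ is odd. Our second contribution is to show that the prediction of~\cite{SK} becomes correct when $k$ tends to infinity along the even integers.

\subsection{Definition of the model and main results}

Let $L$ be a random variable with values in $\{0,1,2,\ldots\}$. The tree $T_2$ is a single edge between the vertices $1$ and $2$. Given the tree $T_n$, with vertex set $\{1,\ldots,n\}$, let $(X_j)_{j\geq0}$ be a simple random walk on $T_n$ with $X_0$ uniform. Take an independent copy of $L$, which we still denote by $L$. The tree $T_{n+1}$ is obtained by adding the vertex $n+1$ and the edge $\{X_L,n+1\}$. A new walk and a new length are used at each step.

We write $d_n(v)$ for the degree of $v$ in $T_n$, $\Delta_n$ for the maximal degree, $m_n(i)$ for the number of vertices of degree $i$, and $N_n=n-m_n(1)$ for the number of non-leaves. Consider the two assumptions
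\begin{itemize}
\item[(O)] $L$ is almost surely odd;
\item[(M)] $\E\log(1+L)<\infty$.
\end{itemize}

\begin{theorem}\label{th:main}
For every $v\geq1$, the limit $Z_v=\lim_n d_n(v)/n$ exists almost surely.
\begin{itemize}
\item[(i)] Assume (O) and (M). Then, almost surely,
\[\sum_{v\geq1}Z_v=1,\qquad Z_v>0\text{ for infinitely many }v,\qquad N_n=o(n).\]
If moreover $\E L<\infty$, there is a constant $\delta>0$ such that $N_n=O(n^{1-\delta})$ almost surely.
\item[(ii)] If (O) or (M) fails, then $\Delta_n=o(n)$ almost surely.
\end{itemize}
\end{theorem}

When (O) fails, we can say more.

\begin{theorem}\label{th:even}
If $\P(L\text{ is even})>0$, there is a constant $p>1$ such that, almost surely,
\[\sup_{n\geq 2}\ \frac1n\sum_{v\leq n}d_n(v)^p<\infty.\]
In particular, $\Delta_n=O(n^{1/p})$ and $\liminf_n N_n/n>0$ almost surely.
\end{theorem}

Recall that the limiting degree distribution of the Barab\'asi--Albert tree is $\nu(i)=4/(i(i+1)(i+2))$, $i\geq1$ (see Bollob\'as, Riordan, Spencer \& Tusn\'ady~\cite{BRST}).

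\begin{theorem}\label{th:BA}
Assume that $L=k$, where $k\geq2$ is even. Then, almost surely,
\begin{equation}\label{eq:tv}
\limsup_{n\to\infty}\ \sum_{v\leq n}\left|\P(X_k=v\mid T_n)-\frac{d_n(v)}{2(n-1)}\right|\leq 3k^{-1/4}
\end{equation}
and
\begin{equation}\label{eq:profile}
\limsup_{n\to\infty}\ \sum_{i\geq1}\left|\frac{m_n(i)}{n}-\nu(i)\right|\leq 6k^{-1/4}.
\end{equation}
\end{theorem}

\begin{remark}
Under (O) and (M), the proportion of vertices of $T_n$ that are leaves attached to $v$ tends to $Z_v$, and these limits add up to one. Hence the distance between two independent uniform vertices of $T_n$ converges in distribution, without normalization. The limit is $2+\mathrm{dist}(v,v')$, where $v$ and $v'$ are sampled independently from $(Z_v)_{v\geq1}$.
\end{remark}

\begin{remark}
In Theorem~\ref{th:BA}, $k$ is fixed while $n$ tends to infinity, so the walk has no time to mix. The bound~\eqref{eq:tv} is a property of the trees built by the process, and it is false for general trees. On a large star, for instance, the center has half of the total degree, but a walk of even length almost never ends there.
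\end{remark}

\subsection{Discussion of the results in view of the existing literature}

The closest earlier results concern $L=1$. Cannings \& Jordan~\cite{CJ} proved that $N_n=o(n)$ in this case. Krapivsky \& Redner~\cite{KR} predicted the hubs and found numerically that $N_n$ grows like $n^{0.566}$; see also Hartle, Krapivsky, Redner \& Zhang~\cite{HKRZ}. The following was proved in~\cite{RFT}.

\begin{theorem}[Addario-Berry et al.~{\cite[Theorems 3.1, 3.2 and 4.7]{RFT}}]\label{th:RFT}
Assume that $L=1$. Almost surely, the limits $Z_v$ exist, every edge has an endpoint $v$ with $Z_v>0$, and $n^{0.1}\leq N_n\leq n^{0.9}$ for all large $n$.
\end{theorem}

The identity $\sum_vZ_v=1$ is conjectured in~\cite[Section~3]{RFT}. For a general fixed length $k$, Cannings \& Jordan noticed that parity affects the two classes of the bipartition of the tree: if $k$ is odd, their sizes evolve as a classical P\'olya urn. We use this observation. To our knowledge, it was not known for any $k\geq2$ whether hubs exist, or for any odd $k\geq3$ whether $N_n=o(n)$.

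Two related families of models have been studied. Banerjee, Bhamidi \& Huang~\cite{BBH} consider walks that only move towards the root. There, subtrees evolve autonomously, and condensation is governed by the mean length of the walk. In the second family, a single walker builds the tree and is never restarted. For such models, Iacobelli, Figueiredo \& Neglia~\cite{IFN} found an effect of parity, and Engl\"ander, Iacobelli, Pete \& Ribeiro~\cite{EIPR} recovered preferential attachment when the time between additions grows fast enough.

In summary, we
\begin{itemize}
\item[($\alpha$)] characterize the laws of $L$ for which hubs exist;
\item[($\beta$)] prove that hubs, when they exist, carry all the mass;
\item[($\gamma$)] give polynomial bounds on $N_n$ for all odd $k$ and on $\Delta_n$ for all even $k$;
\item[($\delta$)] recover the Barab\'asi--Albert law for large even $k$.
\end{itemize}
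Our exponents are not sharp, and for $L=1$ we do not improve the exponent $0.9$ of Theorem~\ref{th:RFT}. When (O) fails, we do not prove that $m_n/n$ converges.

\subsection{Discussion of the assumptions}\label{sub:disc}

We first introduce some notation. Let $\cF_n=\sigma(T_2,\ldots,T_n)$. The \emph{mass} of an event $A$ concerning the walk on $T_n$ is $\M(A)=n\,\P(A\mid\cF_n)$, so that each starting vertex carries mass one. For an adapted process $(Y_n)$, we set $\cD Y_n=n\,\E[Y_{n+1}-Y_n\mid\cF_n]$. Then
\begin{equation}\label{eq:sa}
\E\left[\frac{Y_{n+1}}{n+1}\,\Big|\,\cF_n\right]=\frac{Y_n}{n}+\frac{\cD Y_n-Y_n}{n(n+1)}.
\end{equation}
The tree itself corresponds to $\cD Y_n=Y_n$. An inequality $\cD Y_n\leq\theta Y_n+K$ with $\theta<1$ thus says that $Y_n$ grows more slowly than the tree. It is the counterpart of Assumption~(A2-ii) in~\cite{MV}.

We often drop the index $n$. Let $P$ be the transition matrix of the walk on $T_n$, and let $u=1/d$. By reversibility, for all $j\geq 0$,
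\begin{equation}\label{eq:rev}
\M(X_j=v)=\sum_xP^j(x,v)=d(v)\,P^ju(v)\leq d(v).
\end{equation}
In particular,
\begin{equation}\label{eq:Dd}
\cD d(v)=d(v)\sum_{j\geq0}\P(L=j)\,P^ju(v)\leq d(v).
\end{equation}

Here is an informal explanation of (O) and (M). Consider a vertex $h$ whose neighbors are mostly leaves. If $L$ can be even, these leaves give neighbors to one another, and the star around $h$ is destroyed. Under (O), they can only receive neighbors from walks started at even distance from $h$, and the new vertex is then at even distance from $h$ too. The vertices that can harm the star thus form a self-reproducing population, which grows as fast as the tree. What saves the star is that most of this population gets trapped. Indeed, by~\eqref{eq:rev}, a subtree of size $s$ exports a mass of at most $\E[L\wedge s]$. Assumption~(M) says that $\sum_s\E[L\wedge s]/s^2<\infty$, and it ensures that a subtree keeps a positive share of its offspring forever.

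\bigskip
\noindent{\bf Plan of the paper:} Section~\ref{sec:ex} applies the results to several laws of $L$. Sections~\ref{sec:main}, \ref{sec:even} and~\ref{sec:BA} contain the proofs of Theorems~\ref{th:main}, \ref{th:even} and~\ref{th:BA}. Theorem~\ref{th:main}(ii) uses Theorem~\ref{th:even}, whose proof does not depend on Section~\ref{sec:main}.

\section{Examples}\label{sec:ex}

\subsection{Walks of fixed length}

Let $L=k$. If $k$ is odd, the maximal degree is of order $n$ and the proportion of leaves tends to $1$, however large $k$ is. If $k$ is even, the maximal degree is $O(n^\gamma)$ for some $\gamma<1$, and, for $k\geq2$, every limit point of the proportion of leaves is within $6k^{-1/4}$ of $2/3$. The $k$-step friend trees therefore interpolate between uniform attachment ($k=0$) and preferential attachment only along the even integers.

\subsection{Perturbations of odd lengths}

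Fix an odd $k$, and let $L=k-1$ with probability $\eta>0$ and $L=k$ otherwise. For $k=1$, this is the partial isotropic redirection rule of~\cite{KR}. By Theorem~\ref{th:even}, there are no hubs, however small $\eta$ is.

Rare long walks can also remove the hubs. If $L$ is odd and $\P(L>x)\sim(\log x)^{-a}$ when $x\to\infty$, with $a>0$, then hubs exist if and only if $a>1$.

\subsection{Geometric lengths}

A walker that stops with a fixed probability at each step gives a geometric length. Theorem~\ref{th:even} applies, and in this case we can also give an explicit exponent. It is smaller than the exponent $1/2$ of the maximal degree in the Barab\'asi--Albert tree (see M\'ori~\cite{Mori}).

\begin{proposition}
Assume that $\P(L=j)=(1-\rho)\rho^j$ for all $j\geq0$, where $\rho\in(0,1)$. Then $\Delta_n=O(n^\gamma)$ almost surely, for all $\gamma>\rho/(1+\rho)$.
\end{proposition}

\begin{proof}
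Let $\ell_j$ be the expected distance to $v$, after $j$ steps, of a walk on $T_n$ started at $v$. A step from $x\neq v$ increases this distance by $1-2u(x)$ on average, and a step from $v$ increases it by $1$. Hence $\ell_{j+1}-\ell_j\leq1-2P^ju(v)+2/d(v)$. We average over the law of $L$ and use~\eqref{eq:Dd}. Since $\ell_0=0$, and $\ell_j\geq1$ for odd $j$, we get
\[\frac{1-\rho}{1+\rho}\leq\Big(\frac1\rho-1\Big)\sum_j\P(L=j)\,\ell_j\leq1-\frac{2\,\cD d(v)-2}{d(v)}.\]
Thus $\cD d(v)\leq\frac{\rho}{1+\rho}d(v)+1$.

Take $p>1$ with $p\gamma>1$. For some constant $K$, we have $\cD(d(v)^p)\leq p(d(v)+1)^{p-1}\cD d(v)\leq p\gamma\,d(v)^p+K$. Therefore $Y_n=\sum_{v\leq n}d_n(v)^p+n(K+1)/(p\gamma-1)$ satisfies $\cD Y_n\leq p\gamma Y_n$. The non-negative supermartingale $Y_n/\prod_{i<n}(1+p\gamma/i)$ is almost surely bounded, so $\Delta_n^p\leq Y_n=O(n^{p\gamma})$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

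We root the trees at the vertex $1$. We denote by $c_n(v)$ the number of children of $v$, by $T_n(v)$ the subtree formed by $v$ and its descendants, and by $t_n(v)$ the size of this subtree. We also set $\varepsilon=\E[2^{-L}]>0$.

In Section~\ref{sub:prelim}, we bound the mass that crosses an edge and prove that the limits $Z_v$ exist. In Section~\ref{sub:local}, we prove a Lyapunov inequality for the branches around a vertex. We deduce that any vertex that receives a first child may become a hub. In Section~\ref{sub:global}, we sum over the vertices and obtain part~(i). Part~(ii) is proved in Section~\ref{sub:conv}.

\subsection{Two estimates that hold for every law of $L$}\label{sub:prelim}

\begin{lemma}\label{lem:flux}
Let $B=T_n(v)$ for some $v\leq n$, and let $S\subseteq B$. Then
\begin{itemize}
\item[(a)] $\M(X_0\in S,\ X_j\notin B\text{ for some }j\leq L)\leq\E[L\wedge|S|]$;
\item[(b)] $\M(X_0\notin B,\ X_L\in B)\leq\E[L\wedge2|B|]$;
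\item[(c)] if $|B|\geq2$, a walk started at any vertex of $B$ stays in $B$ up to time $L$ with probability at least $\varepsilon$.
\end{itemize}
In (a) and (b), the expectation is over $L$ only.
\end{lemma}

\begin{proof}
There is nothing to prove if $v=1$. Otherwise, a single edge joins $B$ to its complement. By~\eqref{eq:rev}, the mass that crosses a given edge in a given direction at a given step is at most $1$. Given $L=j$, the masses in (a) and (b) are thus at most $j$. The first one is also at most $|S|$. By~\eqref{eq:rev}, the second one is also at most $\sum_{x\in B}d(x)\leq2|B|$. For (c), note that $d(v)\geq2$, so each step leaves $B$ with probability at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:Z}
Almost surely, the limits $Z_v$ exist, $\sum_vZ_v\leq1$, and $\Delta_n/n\to\max_vZ_v$. Moreover, $\E[Z_v^2\mid\cF_n]\leq d_n(v)(d_n(v)+1)/n^2$ for $n\geq v\vee 2$.
\end{lemma}

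\begin{proof}
By~\eqref{eq:Dd}, the degree of $v$ increases at the next step with probability at most $d_n(v)/n$. Hence
\[\frac{d_n(v)}{n}\qquad\text{and}\qquad\frac{d_n(v)(d_n(v)+1)}{n(n+1)}\qquad(n\geq v\vee2)\]
are bounded supermartingales. This gives the existence of $Z_v$ and the second moment bound. Since $\sum_vc_n(v)=n-1$ and $c_n(v)/n\to Z_v$, Fatou's lemma gives $\sum_vZ_v\leq1$.

The second supermartingale dominates the square of the first. By the maximal inequality, $\P(\sup_nd_n(v)/n>\eta)\leq2/(\eta v)^2$ for all $v\geq2$ and $\eta>0$. By the Borel--Cantelli lemma, only finitely many of the sequences $(d_n(v)/n)_n$ ever exceed $\eta$. The convergence of $\Delta_n/n$ follows.
\end{proof}

\subsection{The urn of branches around a vertex}\label{sub:local}

In Sections~\ref{sub:local} and~\ref{sub:global}, we assume (O) and (M). For $s\geq1$, set
\[e(s)=\begin{cases}\E L&\text{if }\E L<\infty,\\ \E[L\wedge2s]&\text{otherwise,}\end{cases}
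\qquad\text{and}\qquad\bar e(s)=e(s)\wedge\big((1-\varepsilon)s\big).\]
Both functions are non-decreasing, and $e\geq1$. By (M), $\sum_se(s)/s^2<\infty$, and hence $e(s)=o(s)$. We first build two test functions. For a function $g$ on the integers, we write $\nabla g(s)=g(s+1)-g(s)$.

\begin{lemma}\label{lem:test}
There exist $q\in(0,1]$ and functions $\varphi$ on $\{0,1,\ldots\}$ and $\chi$ on $\{1,2,\ldots\}$, both $o(s)$ when $s\to\infty$, such that
\begin{itemize}
\item[(a)] $\varphi(0)=0$, $0\leq\nabla\varphi\leq1-q$, and
\[(s-f)\nabla\varphi(s)+f\leq\varphi(s)\qquad(s\geq1,\ 0\leq f\leq\bar e(s));\]
\item[(b)] $\chi\geq e$, $\nabla\chi\geq0$, and $(s+e(s))\nabla\chi(s)=\chi(s)-e(s)$ for all $s\geq1$.
\end{itemize}
If $\E L<\infty$, then $\varphi\leq\E L$ and $\chi=\E L$.
\end{lemma}

\begin{proof}
For $s\geq1$, let
\[\pi_-(s)=\prod_{i=1}^{s-1}\Big(1+\frac1{i-\bar e(i)}\Big),\qquad\pi_+(s)=\prod_{i=1}^{s-1}\Big(1+\frac1{i+e(i)}\Big).\]
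In both products, the $i$-th factor differs from $1+1/i$ by at most $e(i)/(\varepsilon i^2)$, which is summable. Since $\prod_{i<s}(1+1/i)=s$, the ratios $\pi_\pm(s)/s$ have limits in $(0,\infty)$.

(a) Let $q=\lim_s s/\pi_-(s)\in(0,1]$. Set $\psi(0)=0$ and $\psi(s)=q\pi_-(s)$ for $s\geq1$. For $s\geq1$,
\[\nabla\psi(s)=\frac{\psi(s)}{s-\bar e(s)},\qquad\frac{\nabla\psi(s+1)}{\nabla\psi(s)}=\frac{s+1-\bar e(s)}{s+1-\bar e(s+1)}\geq1.\]
Also, $\nabla\psi(0)=q\leq\nabla\psi(1)$ and $\nabla\psi(s)\to1$. Hence $q\leq\nabla\psi\leq1$. The function $\varphi(s)=s-\psi(s)$ is $o(s)$ and satisfies $0\leq\nabla\varphi\leq1-q$. For $f\leq\bar e(s)$,
\[(s-f)\nabla\varphi(s)+f=s-(s-f)\nabla\psi(s)\leq s-\psi(s)=\varphi(s).\]
If $\E L<\infty$, then $\bar e(s)=\E L$ for large $s$. The sequence $\nabla\psi$ is then eventually constant, hence equal to $1$, which means that $\varphi(s)=\E L$ for large $s$. As $\varphi$ is non-decreasing, $\varphi\leq\E L$.

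(b) Let
\[\chi(s)=\pi_+(s)\sum_{i\geq s}e(i)\Big(\frac1{\pi_+(i)}-\frac1{\pi_+(i+1)}\Big).\]
The difference in brackets equals $1/((i+e(i))\pi_+(i+1))=O(i^{-2})$. The series therefore converges, and $\chi(s)=o(s)$. Computing $\chi(s)/\pi_+(s)-\chi(s+1)/\pi_+(s+1)$ gives the stated identity. Finally, $\chi(s)$ is a convex combination of the $e(i)$, $i\geq s$. Thus $\chi\geq e$, with equality if $e$ is constant, and the identity gives $\nabla\chi\geq0$.
\end{proof}

Fix a vertex $h$. We call \emph{branches} the subtrees $T_n(x)$, where $x$ is a child of $h$ that is not a leaf. We say that a vertex is \emph{even} if its distance to $h$ is even. To a branch $B$ we give the color $(s_B,t_B)$, where $s_B\geq1$ is its number of even vertices and $t_B\geq2$ is its size. With $\beta=q/\chi(2)$, we define
\begin{align*}
V_n(h)&=\sum_B\big(\varphi(s_B)+\beta\chi(t_B)\big)+(2+\beta)\chi(t_n(h)),\\
\Gamma_n(h)&=\sum_Be(t_B)+e(t_n(h)),
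\end{align*}
where the sums run over the branches. The first quantity is our Lyapunov function, and the second one bounds the mass that the star around $h$ loses.

\begin{proposition}[Lyapunov inequality]\label{prop:lyap}
For all $n\geq h\vee2$,
\[\cD V_n(h)\leq V_n(h)-\beta\,\Gamma_n(h)\qquad\text{and}\qquad\cD c_n(h)\geq c_n(h)-2\,\Gamma_n(h).\]
\end{proposition}

\begin{proof}
We write $t=t_n(h)$.

\medskip\noindent\textit{Step 1: the sizes.}
By Lemma~\ref{lem:flux}(b), a subtree of size $s$ receives the new vertex with mass at most $s+e(s)$. By Lemma~\ref{lem:test}(b), we get $\cD\chi(t)\leq\chi(t)-e(t)$, and $\cD\chi(t_B)\leq\chi(t_B)-e(t_B)$ for each branch $B$ present at time $n$.

\medskip\noindent\textit{Step 2: the even vertices.}
It remains to account for the changes in the $\varphi(s_B)$ and for the creation of a new branch. Both require the new vertex to be even and $X_L$ to lie in $T_n(h)\setminus\{h\}$. By (O), the new vertex is even if and only if $X_0$ is even.

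Let $f_B$ be the mass of the walks that start at an even vertex of $B$ and leave $B$ by time $L$. By Lemma~\ref{lem:flux}(a) and (c), $f_B\leq\bar e(s_B)$. The walks that matter are of two kinds.
\begin{itemize}
\item The walk starts at an even vertex of a branch $B$ and stays in $B$. This has mass $s_B-f_B$, and $\varphi(s_B)$ increases by $\nabla\varphi(s_B)$.
\item The walk starts at an even vertex, visits $h$, and ends in $T_n(h)\setminus\{h\}$. It starts in a branch, at $h$, or outside $T_n(h)$, so this has mass at most $\sum_Bf_B+1+e(t)$. If it ends in a branch $B$, then $\varphi(s_B)$ increases by at most $1$. If it ends at a leaf child of $h$, it creates a branch of color $(1,2)$, which contributes $\varphi(1)+\beta\chi(2)\leq(1-q)+q=1$.
\end{itemize}
By Lemma~\ref{lem:test}(a), the total contribution to $\cD V_n(h)$ is at most
\[\sum_B\big((s_B-f_B)\nabla\varphi(s_B)+f_B\big)+1+e(t)\leq\sum_B\varphi(s_B)+2e(t).\]
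Adding the bounds of Step 1, with weights $\beta$ for the branches and $2+\beta$ for $T_n(h)$, gives the first inequality.

\medskip\noindent\textit{Step 3: the children of $h$.}
Since $e\geq1$, the number of branches is at most $\Gamma_n(h)$. Hence at least $c_n(h)-\Gamma_n(h)$ children of $h$ are leaves. By (O), a walk started at one of these leaves ends at an even vertex. It thus ends at $h$, in a branch, or outside $T_n(h)$. By Lemma~\ref{lem:flux}(b) and (a), the last two possibilities have total mass at most $\sum_Be(t_B)+e(t)=\Gamma_n(h)$. Therefore $\cD c_n(h)=\M(X_L=h)\geq c_n(h)-2\Gamma_n(h)$.
\end{proof}

For $L=1$, a submartingale built from the number of leaves attached to $h$ is used in~\cite{RFT}. The next lemma provides a substitute for general $L$. We set $A=2/\beta$.

\begin{lemma}\label{lem:hub}
The sequence $(V_n(h)/n)_{n\geq h\vee2}$ is a non-negative supermartingale whose expectation tends to $0$, and
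\begin{equation}\label{eq:hub}
\E[Z_h\mid\cF_n]\geq\frac{c_n(h)-AV_n(h)}{n}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lyap} and~\eqref{eq:sa}, $V_n(h)/n$ is a supermartingale and $(c_n(h)-AV_n(h))/n$ is a submartingale. The latter is at most $c_n(h)/n$, which is bounded and tends to $Z_h$. This gives~\eqref{eq:hub}.

The same computation shows that $\sum_n\E\Gamma_n(h)/n^2<\infty$, so $\liminf_n\E\Gamma_n(h)/n=0$. Let $\eta>0$. The functions $\varphi$ and $\chi$ are $o(s)$, we have $s_B\leq t_B$ and $\sum_Bt_B\leq t_n(h)\leq n$, and the number of branches is at most $\Gamma_n(h)-1$. Hence there is a constant $C_\eta$ such that $V_n(h)\leq\eta n+C_\eta\Gamma_n(h)$. The limit of the non-increasing sequence $\E V_n(h)/n$ is thus at most $\eta$.
\end{proof}

Let $\tau_h=\inf\{n\geq h\vee 2:c_n(h)\geq1\}$, with the conventions $\inf\varnothing=\infty$ and $1/\infty=0$. At time $\tau_h$, the subtree of $h$ is a single edge.

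\begin{lemma}\label{lem:seed}
There is a constant $a>0$ such that, for all $h$ and $m$, we have $\E[Z_h\mid\cF_m]\geq a/m$ on the event $\{\tau_h=m\}$.
\end{lemma}

\begin{proof}
We say that $h$ is a \emph{$j$-star} if it has exactly $j$ children and they are all leaves. In that case, $V_n(h)=(2+\beta)\chi(j+1)=o(j)$. By~\eqref{eq:hub}, there is a constant $J\geq2$ such that $\E[Z_h\mid\cF_n]\geq1/n$ whenever $h$ is a $J$-star at time $n$. Define
\[a_J=1,\qquad a_j=\frac{\varepsilon\,a_{j+1}}{j+2+e(j+1)}\quad(1\leq j<J).\]
Let $Y_n=a_j$ if $h$ is a $j$-star at time $n$ for some $j\in\{1,\ldots,J\}$, and $Y_n=0$ otherwise.

Assume that $h$ is a $j$-star with $1\leq j<J$. Its subtree changes with mass at most $j+1+e(j+1)$. A walk that starts at a child of $h$ and stays in $T_n(h)$ ends at $h$, by (O). By Lemma~\ref{lem:flux}(c), $h$ thus becomes a $(j+1)$-star with mass at least $\varepsilon$. Hence
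\[\cD Y_n\geq\varepsilon a_{j+1}-\big(j+1+e(j+1)\big)a_j=a_j=Y_n.\]

We now work on $\{\tau_h=m\}$, where $Y_m=a_1$. Let $\zeta$ be the first time after $m$ at which $h$ is not a $j$-star for any $j<J$. By~\eqref{eq:sa}, $(Y_{n\wedge\zeta}/(n\wedge\zeta))_{n\geq m}$ is a submartingale. On $\{\zeta<\infty\}$, either $Y_\zeta=0$ or $h$ is a $J$-star at time $\zeta$, so that $Y_\zeta/\zeta\leq\E[Z_h\mid\cF_\zeta]$. As $Y_n\leq1$, we get $a_1/m\leq\E[Z_h\mid\cF_m]+1/n$ for all $n\geq m$. We conclude with $a=a_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i) from Proposition~\ref{prop:lyap}}\label{sub:global}

Let $I_n=\{h:\tau_h\leq n\}$ be the set of vertices of $T_n$ that have a child, so that $N_n\leq|I_n|$. We set
\[W_n=\sum_{h\in I_n}V_n(h)\qquad\text{and}\qquad U_n=1-\sum_{h\in I_n}\E[Z_h\mid\cF_n].\]
At time $\tau_h$, the value of $V(h)$ is $\kappa:=(2+\beta)\chi(2)$. Since $\chi\geq1$, we have $W_n\geq|I_n|\geq1$. By Lemma~\ref{lem:Z}, \eqref{eq:hub} and the identity $\sum_{h\in I_n}c_n(h)=n-1$,
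\begin{equation}\label{eq:UW}
0\leq U_n\leq\frac{1+AW_n}{n}\leq(A+1)\frac{W_n}{n}.
\end{equation}

\medskip\noindent\textit{Step 1: $N_n=o(n)$.}
Lemmas~\ref{lem:Z} and~\ref{lem:seed} give
\begin{equation}\label{eq:sumtau}
\sum_h\E\big[1/\tau_h\big]\leq\frac1a\sum_h\E Z_h\leq\frac1a.
\end{equation}
Thus $\sum_h1/\tau_h<\infty$ almost surely. By dominated convergence, $|I_n|/n=\sum_h\1_{\tau_h\leq n}/n$ tends to $0$ almost surely.

\medskip\noindent\textit{Step 2: $\sum_hZ_h=1$.}
We have $\E W_n/n=\sum_h\E[\1_{\tau_h\leq n}V_n(h)/n]$. By Lemma~\ref{lem:hub}, the term of index $h$ is at most $\kappa\,\E[1/\tau_h]$ and tends to $0$. By~\eqref{eq:sumtau} and dominated convergence, $\E W_n/n\to0$. Using~\eqref{eq:UW}, we get $\E[1-\sum_hZ_h]\leq\E U_n\to0$. Since $\sum_hZ_h\leq1$, the claim follows.

\medskip\noindent\textit{Step 3: there are infinitely many hubs.}
Let $b_n=\P(I_{n+1}\neq I_n\mid\cF_n)$. The children of a deepest vertex $h$ of $I_n$ are all leaves, and a walk that starts at $h$ and stays in $T_n(h)$ ends at one of them. By Lemma~\ref{lem:flux}(c), $b_n\geq\varepsilon/n$. By the conditional Borel--Cantelli lemma, infinitely many vertices eventually have a child. We list them as $h_1,h_2,\ldots$, in the order of the times $\tau_h$.

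By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:Z} and~\ref{lem:seed}, on $\{\tau_h=m\}$,
\[\P(Z_h>0\mid\cF_m)\geq\frac{(a/m)^2}{6/m^2}=\frac{a^2}6.\]
Since $\tau_{h_i}>i$, it follows that $\P(Z_{h_i}>0\mid\cF_n)\geq a^2/6$ for all $i\geq n$. By the reverse Fatou lemma, the event $\{Z_{h_i}>0\text{ for infinitely many }i\}$ has conditional probability at least $a^2/6$ given $\cF_n$, for every $n$. By L\'evy's zero--one law, it has probability one.

\medskip\noindent\textit{Step 4: the rate when $\E L<\infty$.}
In this case, $\varphi\leq\chi=e=\E L$, so that $V_n(h)\leq(2+\beta)\Gamma_n(h)$. Proposition~\ref{prop:lyap} then gives
\[\cD V_n(h)\leq\theta\,V_n(h),\qquad\text{where }\theta=\frac{2}{2+\beta}<1.\]
A vertex that enters $I_{n+1}$ adds $\kappa$ to $W_{n+1}$. By Lemma~\ref{lem:seed}, it also removes at least $a/(n+1)$ from $U_{n+1}$. Hence
\[\E[W_{n+1}\mid\cF_n]\leq\Big(1+\frac\theta n\Big)W_n+\kappa b_n,\qquad\E[U_{n+1}\mid\cF_n]\leq U_n-\frac{a\,b_n}{n+1}.\]
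The terms in $b_n$ cancel in $\Psi_n=W_n/n+(\kappa/a)U_n$. Using~\eqref{eq:UW}, we obtain
\[\E[\Psi_{n+1}\mid\cF_n]\leq\Psi_n-\frac{1-\theta}{n+1}\,\frac{W_n}n\leq\Big(1-\frac{\delta}{n+1}\Big)\Psi_n,\qquad\delta=\frac{1-\theta}{1+\kappa(A+1)/a}.\]
The non-negative supermartingale $\Psi_n/\prod_{i\leq n}(1-\delta/i)$ is almost surely bounded. Therefore $N_n\leq W_n\leq n\Psi_n=O(n^{1-\delta})$ almost surely.\qed

\subsection{Proof of Theorem~\ref{th:main}(ii)}\label{sub:conv}

We first recall some spectral facts, which are also used in Section~\ref{sec:BA}. For functions $f,g$ on $T_n$, let
\[\langle f,g\rangle=\sum_vd(v)f(v)g(v),\qquad\cE(f)=\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2=\langle f,(I-P)f\rangle,\]
and $\|f\|^2=\langle f,f\rangle$. The matrix $P$ is self-adjoint for this scalar product. Let $\sigma(v)=(-1)^{\mathrm{dist}(1,v)}$. Then $P(\sigma f)=-\sigma Pf$, so the spectrum of $P$ is symmetric. The eigenvalues $1$ and $-1$ are simple, with eigenfunctions $1$ and $\sigma$. If $\langle f,1\rangle=0$, then $\min f\leq0\leq\max f$, so $\max f^2\leq n\cE(f)$ and $\|f\|^2\leq2n^2\cE(f)$. All the other eigenvalues therefore have modulus at most $1-1/(2n^2)$.

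\medskip
If (O) fails, the result follows from Theorem~\ref{th:even}. Assume that (O) holds and (M) fails, so that $\sum_n\P(L\geq n^3)/n=\infty$. By Lemma~\ref{lem:Z}, it is enough to prove that $Z_v=0$ almost surely, for each $v$.

Let $O_n$ be the number of vertices $x\leq n$ with $\sigma(x)\neq\sigma(v)$. By (O), $\sigma(n+1)=\sigma(X_0)$. As observed in~\cite{CJ}, the sizes of the two sign classes thus form a classical P\'olya urn, started here from one ball of each color. Hence $O_n/n$ converges almost surely to a limit in $(0,1)$.

For odd $j$, the eigenvalues $\pm1$ contribute $(\langle u,1\rangle-\sigma(v)\langle u,\sigma\rangle)/(2(n-1))=O_n/(n-1)$ to $P^ju(v)$. Since $\|u\|^2\leq n$, we get, for all odd $j\geq n^3$,
\[\Big|P^ju(v)-\frac{O_n}{n-1}\Big|\leq\sqrt n\,\exp(-n/2).\]
By~\eqref{eq:Dd}, there is almost surely a random $\gamma>0$ such that, for all large $n$,
\[d_n(v)-\cD d_n(v)\geq\gamma\,d_n(v)\,\P(L\geq n^3).\]
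By~\eqref{eq:sa} and~\eqref{eq:Dd}, the series $\sum_n(d_n(v)-\cD d_n(v))/(n(n+1))$ has non-negative terms and finite expectation, so it converges almost surely. On $\{Z_v>0\}$, this would imply $\sum_n\P(L\geq n^3)/n<\infty$. Hence $Z_v=0$ almost surely.\qed

\section{Proof of Theorem~\ref{th:even}}\label{sec:even}

We now consider the urn whose balls are the neighbors of a vertex $v$, colored by their degrees. We follow the scheme used in~\cite{MV} to prove tightness: a Lyapunov inequality and a bound on the noise give an almost-sure bound.

Fix $j\geq0$ such that $\omega:=\P(L=2j)>0$, and let $\eta=\omega\,4^{-j-1}\leq1/4$. Set
\[F_n(v)=\sum_{x\sim v}\Big(1-\frac{\eta}{d_n(x)}\Big),\qquad\text{so that}\qquad\tfrac34\,d_n(v)\leq F_n(v)\leq d_n(v).\]

\begin{lemma}\label{lem:F}
With $\theta=1-\eta/2$, we have $\cD F_n(v)\leq\theta F_n(v)+1$ for all $n\geq v\vee2$.
\end{lemma}

\begin{proof}
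Write $d=d_n(v)$ and $\alpha=Pu(v)=P^2(v,v)\in(0,1]$, so that $F_n(v)=d(1-\eta\alpha)$. Since $u\leq1$ and $P^{2j}(v,v)\geq\alpha^j$, we have $P^{2j}u(v)\leq1-\alpha^j(1-1/d)$. By~\eqref{eq:Dd},
\[\M(X_L=v)\leq d(1-\omega\alpha^j)+1.\]
If $X_L=v$, then $F(v)$ increases by $1-\eta$. If $X_L=x$ is a neighbor of $v$, which has mass at most $d(x)$, then $F(v)$ increases by $\eta/(d(x)(d(x)+1))$. Otherwise, it does not change. Hence
\[\cD F_n(v)\leq(1-\eta)d(1-\omega\alpha^j)+1+\eta\alpha d=F_n(v)+1-d\big[\eta(1-2\alpha)+(1-\eta)\omega\alpha^j\big].\]
The bracket is at least $\eta/2$ if $\alpha\leq1/4$, and at least $-\eta+3\eta$ if $\alpha>1/4$. We conclude using $d\geq F_n(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:even}]
Choose $p\in(1,3/2)$ and $\theta'$ with $p\theta<\theta'<1$. The increments of $F(v)$ lie in $[0,1]$. By Lemma~\ref{lem:F}, for some constant $K$,
\[\cD\big(F_n(v)^p\big)\leq p\,(F_n(v)+1)^{p-1}(\theta F_n(v)+1)\leq\theta'F_n(v)^p+K.\]
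Let $Y_n=\sum_{v\leq n}F_n(v)^p$. The new vertex contributes at most $1$ to $Y_{n+1}$, so
\[\E[Y_{n+1}-Y_n\mid\cF_n]\leq\theta'\,\frac{Y_n}n+K+1.\]

In one step, the increments of the $F(v)$, $v\leq n$, add up to at most $1$. Thus $0\leq Y_{n+1}-Y_n\leq pn^{p-1}+1$. Let $(\xi_n)$ be the martingale part of $(Y_n)$. Since $p<3/2$, we have $\sum_n\E(\xi_{n+1}-\xi_n)^2/n^2<\infty$, and therefore $\xi_n=o(n)$ almost surely. For all large $n$, the difference $Y'_n=Y_n-\xi_n$ then satisfies
\[Y'_{n+1}\leq(1+\theta'/n)Y'_n+K+2.\]
For such $n$ and for $C\geq(K+2)/(1-\theta')$, the bound $Y'_n\leq Cn$ implies $Y'_{n+1}\leq C(n+1)$. Hence $Y_n=O(n)$ almost surely. This proves the first claim, and the bound on $\Delta_n$ follows. Finally, by H\"older's inequality,
\[n-2=\sum_{v\leq n}(d_n(v)-1)\leq\Big(\sum_{v\leq n}d_n(v)^p\Big)^{1/p}N_n^{1-1/p},\]
so $\liminf_nN_n/n>0$ almost surely.
\end{proof}

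\section{Proof of Theorem~\ref{th:BA}}\label{sec:BA}

In this section, $L=k\geq2$ is even, and we use the notation of Section~\ref{sub:conv}. Let $y=u-n/(2(n-1))$, so that $\langle y,1\rangle=0$. By~\eqref{eq:rev} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:eps}
\epsilon_n:=\sum_{v\leq n}\Big|\P(X_k=v\mid T_n)-\frac{d(v)}{2(n-1)}\Big|=\frac1n\sum_{v\leq n}d(v)\,|P^ky(v)|\leq\sqrt{\frac2n}\,\|P^ky\|.
\end{equation}
We must show that $y$ has little spectral weight near $1$ and near $-1$. Near $1$, this holds in every tree. Near $-1$, we use the Lyapunov function
\[\Phi_n=\langle\sigma u,R(\sigma u)\rangle,\qquad\text{where }R=\big(I+k(I-P)\big)^{-1}.\]
It measures the local imbalance between the two sign classes. Lemma~\ref{lem:spec} bounds $\|P^ky\|$ in terms of $\Phi_n$, and Lemma~\ref{lem:Phi} bounds $\Phi_n$.

\begin{lemma}\label{lem:spec}
For all $n\geq2$, we have $\|P^ky\|^2\leq\Phi_n+n/(8k)$.
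\end{lemma}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of eigenfunctions of $P$, with eigenvalues $(\lambda_i)$. We split $\|P^ky\|^2=\sum_i\lambda_i^{2k}\langle y,f_i\rangle^2$ into $S_-+S_+$, according to whether $\lambda_i<0$ or $\lambda_i\geq0$.

The functions $\sigma f_i$ form an orthonormal basis of eigenfunctions, with eigenvalues $-\lambda_i$. Hence
\[\Phi_n=\sum_i\frac{\langle u,f_i\rangle^2}{1+k(1+\lambda_i)}.\]
If $\lambda_i<0$, then $\langle y,f_i\rangle=\langle u,f_i\rangle$ and $\lambda_i^{2k}\leq\exp(-2k(1+\lambda_i))\leq1/(1+k(1+\lambda_i))$. Thus $S_-\leq\Phi_n$.

Let $v\neq1$ have parent $\bar v$, and let $t=t_n(v)$. The degrees of the vertices of $T_n(v)$ add up to $2t-1$, so
\[\sum_{x\in T_n(v)}d(x)y(x)=t-\frac{n(2t-1)}{2(n-1)}=\frac{n-2t}{2(n-1)}\in\Big[-\frac12,\frac12\Big].\]
For any function $f$, we write $f(x)-f(1)$ as the sum of the increments of $f$ along the path from $1$ to $x$. Since $\langle y,1\rangle=0$, this gives
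\[|\langle y,f\rangle|\leq\frac12\sum_{v\neq1}|f(v)-f(\bar v)|\leq\frac12\sqrt{n\,\cE(f)}.\]
Take $f=\sum_{\lambda_i\geq0}\lambda_i^{2k}\langle y,f_i\rangle f_i$. Then $\langle y,f\rangle=S_+$. Also, $\cE(f)\leq S_+/(2k)$, because $(1-\lambda)\lambda^{2k}\leq1/(2k)$ on $[0,1]$. Hence $S_+\leq n/(8k)$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Almost surely, $\limsup_n\Phi_n/n\leq3/\sqrt k$.
\end{lemma}

\begin{proof}
Let $Q(f)=\|f\|^2+k\,\cE(f)=\langle f,R^{-1}f\rangle$ and $H_n(f)=2\sum_{v\leq n}\sigma(v)f(v)-Q(f)$. With $g=R(\sigma u)$, we have
\[H_n(f)=\Phi_n-Q(f-g),\qquad\text{and in particular}\qquad\Phi_n=\max_fH_n(f).\]
Since $R$ is a convex combination of powers of $P$, we have $|g|\leq1$.

\medskip\noindent\textit{Step 1: a pointwise bound.}
Assume that $n\geq\lceil\sqrt k\rceil$. Given a vertex $x$, choose a connected set of $\lceil\sqrt k\rceil$ vertices containing $x$. Each $z$ in this set is at distance at most $\sqrt k$ from $x$, so $f(x)^2\leq2f(z)^2+2\sqrt k\,\cE(f)$. Averaging over $z$, we get
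\begin{equation}\label{eq:point}
f(x)^2\leq\frac2{\sqrt k}\,Q(f)\qquad\text{for all }f\text{ and }x.
\end{equation}

\medskip\noindent\textit{Step 2: adding a leaf.}
Let $x=X_k$, so that $\sigma(n+1)=-\sigma(x)$. Let $f$ be a function on $T_{n+1}$, and set $w=f(n+1)-f(x)$. Then
\begin{align*}
H_{n+1}(f)&=H_n(f)-2\sigma(x)\big(f(x)+w\big)-f(x)^2-f(n+1)^2-kw^2\\
&\leq H_n(f)-2\sigma(x)f(x)+1/k\\
&\leq\Phi_n-2\sigma(x)g(x)+2|(f-g)(x)|-Q(f-g)+1/k,
\end{align*}
where $Q$ and $g$ are those of $T_n$. By~\eqref{eq:point}, $2|(f-g)(x)|-Q(f-g)\leq2/\sqrt k$. Maximizing over $f$ gives
\begin{equation}\label{eq:Phi}
\Phi_{n+1}\leq\Phi_n-2\sigma(X_k)g(X_k)+3/\sqrt k.
\end{equation}

\medskip\noindent\textit{Step 3: the drift.}
Since $k$ is even, $\sigma P^ku=P^k(\sigma u)$, and the operator $P^kR$ is positive semi-definite. By~\eqref{eq:rev},
\[\E[\sigma(X_k)g(X_k)\mid\cF_n]=\frac1n\langle P^ku,\sigma g\rangle=\frac1n\langle P^k(\sigma u),R(\sigma u)\rangle\geq0.\]
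The middle term on the right-hand side of~\eqref{eq:Phi} is thus bounded and has a non-positive conditional mean. We sum~\eqref{eq:Phi} over $n$ and conclude by the strong law for martingales with bounded increments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BA}]
By Lemmas~\ref{lem:spec} and~\ref{lem:Phi}, $\limsup_n\|P^ky\|^2/n\leq4/\sqrt k$ almost surely. By~\eqref{eq:eps}, $\limsup_n\epsilon_n\leq\sqrt8\,k^{-1/4}$, which proves~\eqref{eq:tv}.

To prove~\eqref{eq:profile}, we view the degree profile $m_n$ as an urn with colors in $\{1,2,\ldots\}$, as in~\cite[Section~2.2]{MV}. If $i$ is the degree of $X_k$, then $m_{n+1}=m_n+\delta_1+\delta_{i+1}-\delta_i$. The conditional law of this degree is within $\epsilon_n+1/n$ of $(i\,m_n(i)/(2n))_{i\geq1}$ in $\ell^1$. Let $G$ be the matrix whose non-zero entries are $G(i,i+1)=-G(i,i)=i/2$. Then
\[m_{n+1}=m_n+\delta_1+\frac1n\,m_nG+r_n+(\xi_{n+1}-\xi_n),\]
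where $\|r_n\|_1\leq2\epsilon_n+2/n$ and each coordinate of $(\xi_n)$ is a martingale with bounded increments. A direct computation shows that $\nu=\delta_1+\nu G$. Hence $x_n=m_n-n\nu-\xi_n$ satisfies
\[x_{n+1}=x_n\Big(I+\frac Gn\Big)+\frac{\xi_n}n\,G+r_n.\]

Fix $J\geq1$. As $G$ is upper triangular, this recursion can be restricted to the first $J$ coordinates. For $n\geq J$, the restriction of $I+G/n$ is substochastic, so it does not increase the $\ell^1$ norm. Moreover, each coordinate of $\xi_n/n$ tends to $0$ almost surely. Summing over $n$, we obtain
\[\limsup_{n\to\infty}\sum_{i\leq J}\Big|\frac{m_n(i)}n-\nu(i)\Big|\leq2\limsup_{n\to\infty}\epsilon_n\leq6k^{-1/4}.\]
Finally, $m_n/n$ and $\nu$ both have mean at most $2$, so the indices $i>J$ contribute at most $4/J$ to the sum in~\eqref{eq:profile}. We conclude by letting $J$ tend to infinity.
\end{proof}

\end{document}
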